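# Cones of Hilbert functions by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boij and Smith described three cones spanned by Hilbert functions of graded modules generated in degree zero: the cone of all such modules, the cone with bounded $a$-invariant, and the cone with bounded regularity. We derive all three descriptions from one double count of products of linear forms. The proof works over any field. It uses no Boij–Söderberg theory, no Gröbner bases, and neither Macaulay's nor Green's theorem.

## 1. Introduction

Let $k$ be a field, let $S=k[x_0,\dots,x_n]$ have the standard grading, and put $\mathfrak m=(x_0,\dots,x_n)$. Modules are finitely generated and $\mathbb N$-graded. We write $h_M$ and $q_M$ for the Hilbert function and Hilbert polynomial of $M$. The condition $\operatorname{reg}M\le m$ means that $\operatorname{Tor}_i^S(M,k)_j=0$ for $j>i+m$.

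For $a\ge -n$, let $V_{n,a}$ be the space of sequences $h\colon\mathbb N\to\mathbb Q$ such that $(1-t)^n\sum_j h(j)t^j$ is a polynomial of degree at most $a+n$. Such a sequence agrees for $j>a$ with a polynomial $q_h$ of degree less than $n$. When $a\ge0$, this property characterizes $V_{n,a}$. Put
$$
(Th)(j)=(n+j+1)h(j)-(j+1)h(j+1),\qquad \nabla q(s)=q(s)-q(s-1).
$$

Convex hulls are taken over $\mathbb Q$. Each family of modules below contains $0$ and is closed under direct sums. The convex hull of its Hilbert functions therefore consists of all their non-negative rational combinations.

### The theorems

The following are the three main theorems of Boij and Smith [BS, Theorems 1.1–1.3]. The first and third need small corrections, which are incorporated here. Section 6 shows that the corrections are necessary.

Let $K=\{h\in\mathbb Q^{\mathbb N}: h\ge0,\ Th\ge0\}$. Put $u_i=h_{S/\mathfrak m^i}$ for $i\geq 1$, and $u_\infty=h_S$.

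**Theorem 1.** *Let $E\subseteq\mathbb Q^{\mathbb N}$ be a topological vector space containing the finitely supported sequences. Assume that the coordinates are continuous and that each $h\in K\cap E$ is the limit of its truncations $(h(0),\dots,h(r),0,0,\dots)$.*

*Then $K\cap E$ is the closed convex hull of the Hilbert functions in $E$ of modules generated in degree zero. Its extreme rays are spanned by those $u_i$, $1\le i\le\infty$, that lie in $E$. It is simplicial: each element has a unique coordinatewise expansion $\sum_{1\le i\le\infty}c_iu_i$ with real $c_i\ge0$.*

*If $h(j)/h_S(j)\to0$ for all $h\in E$, then $u_\infty\notin E$ and the inequalities $Th\ge0$ alone define the cone.*

**Theorem 2.** *Let $Q_{n,a}$ be the closed convex hull of the Hilbert functions in $V_{n,a}$ of modules generated in degree zero. Then $Q_{n,a}=\{h\in V_{n,a}:Th\ge0\}$, and $T[Q_{n,a}]$ is the closed convex hull of $\mathbb N^{\mathbb N}\cap V_{n,a}$.*

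**Theorem 3.** *For $m\ge0$, let $R_{n,m}$ be the closed convex hull in $V_{n+1,m}$ of the Hilbert functions of modules $M$ generated in degree zero with $\dim M\le n$ and $\operatorname{reg}M\le m$. Then $R_{n,m}$ lies in $V_{n,m}$ and is defined there by*
$$
\begin{aligned}
(Th)(j)&\ge0 &&(0\le j<m),\\
h(m)&\ge q_h(m),\\
(n-i)\,\nabla^iq_h(m)&\ge(n+m-i)\,\nabla^{i+1}q_h(m) &&(0\le i<n).
\end{aligned}\tag{1}
$$
*It is simplicial, and its extreme rays are spanned by the Hilbert functions of*
$$
S/\mathfrak m^i\quad(1\le i\le m),\qquad S/(x_0,\dots,x_{n-d})^{m+1}\quad(0\le d\le n).\tag{2}
$$
*Without the condition $\dim M\le n$, the cone is simplicial with exactly one more extreme ray, spanned by $h_S$.*

### Previous proofs

The only proofs of these theorems that I know are those in [BS].

- For Theorem 1, the inequality $Th_M\ge0$ is proved either by passing to an initial submodule and counting monomials, or from Hulett's extension [Hu] of Macaulay's theorem. The extreme rays are identified using the Krein–Milman theorem.
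- For Theorem 2, the extreme rays of the cone of non-negative sequences are classified, and each is then realized by a module.
- Theorem 3 is the deepest. Its proof uses the description of the cone of Betti tables by Boij and Söderberg [BSö], which builds on Eisenbud and Schreyer [ES]. It also uses linear resolutions of truncations and the Eliahou–Kervaire resolution.

A related result is the restriction inequality (4) below. Greco [Gre, §3.1] proved it for a generic linear form. She deduced it from her extension to modules of Green's hyperplane restriction theorem [Gr], using generic initial modules and inequalities between Macaulay representations.

### What is new

The contribution is the proof, which makes three simplifications.

1. One short count (Lemma 4) proves both $Th_M\ge0$ and Greco's inequality, directly in the module.
2. Theorem 3 follows from this count by induction on the number of variables. This replaces the use of Boij–Söderberg theory.
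3. Theorem 2 follows from Theorem 3 by comparing leading coefficients. No classification of extreme rays is needed.

Beyond linear algebra, we use only basic properties of Hilbert polynomials, associated primes, minimal free resolutions and the Koszul complex.

Some ingredients are classical. The count is modelled on Sperner's proof of the local LYM inequality [Sp], and [BS] also count element–subset pairs, after reducing to monomials. The fact that squarefree products of general linear forms span $S_d$ is known from the study of star configurations and linear codes [GHM, To]; we reprove it. Induction by hyperplane sections is the standard method for studying regularity [Mu].

## 2. The counting lemma

Extending $k$ changes neither Hilbert functions nor Betti numbers. When proving inequalities we may therefore assume that $k$ is infinite.

Call a list of linear forms *general* if any $n+1$ or fewer of them are linearly independent. A vector space over an infinite field is not a finite union of proper subspaces. So, choosing one form at a time, we can find general lists of any length that avoid any given finite set of proper subspaces of $S_1$.

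**Lemma 4.** *Let $M$ be generated in degree zero, let $d\ge0$, and let $\ell_1,\dots,\ell_{n+d}$ be general linear forms. Then*
$$
d\,h_M(d)\le\sum_{i=1}^{n+d}\dim_k \ell_iM_{d-1}.
$$

*Proof.* For $A\subseteq\{1,\dots,n+d\}$ put $\ell_A=\prod_{i\in A}\ell_i$. If $|A|<d$, there are at least $n+1$ forms $\ell_i$ with $i\notin A$, so they span $S_1$. Hence $S_1\ell_A$ is spanned by the products $\ell_{A\cup\{i\}}$ with $i\notin A$. By induction on the degree, the $\ell_A$ with $|A|=d$ span $S_d$.

Since $M_d=S_dM_0$, the space $M_d$ has a basis $\ell_{A_1}v_1,\dots,\ell_{A_r}v_r$ with $|A_p|=d$ and $v_p\in M_0$. For each $i$, the basis vectors with $i\in A_p$ are independent elements of $\ell_iM_{d-1}$. Summing over $i$ counts each basis vector exactly $d$ times. ∎

Define the *density* of a sequence $h$ in degree $j$ by
$$
\rho_j(h)=h(j)\Big/\binom{n+j}{j}=\frac{h(j)}{h_S(j)},
$$
and write $\rho_j(M)=\rho_j(h_M)$. Note that $(Th)(j)\ge0$ is equivalent to $\rho_j(h)\ge\rho_{j+1}(h)$. The lemma has two consequences.

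**Growth.** Each summand in Lemma 4 is at most $h_M(d-1)$, so $d\,h_M(d)\le(n+d)h_M(d-1)$. Thus $Th_M\ge0$, that is,
$$
\rho_0(M)\ge\rho_1(M)\ge\rho_2(M)\ge\cdots.\tag{3}
$$

**Restriction.** Let $n\ge1$. Some summand is at least $\frac d{n+d}h_M(d)$. For the corresponding form $\ell=\ell_i$ we have $h_{M/\ell M}(d)\le\frac n{n+d}h_M(d)$. Since $\binom{n-1+d}{d}=\frac n{n+d}\binom{n+d}d$, this says
$$
\rho_d(M)\ge\rho_d(M/\ell M).\tag{4}
$$
Here and below, $M/\ell M$ is regarded as a module over the polynomial ring $S/(\ell)$, so its invariants are computed with $n-1$ in place of $n$.

## 3. Bounded regularity: proof of Theorem 3

Fix $m\ge0$. We need three textbook facts (see [Ei, Chapter 4]), whose proofs we include for completeness.

**Lemma 5.**

*(a) A module that vanishes in degrees above $m$ has regularity at most $m$.*

*(b) If a linear form $\ell\ne0$ is a nonzerodivisor on $N$, then $N/\ell N$ has the same regularity as $N$, and its Hilbert polynomial is $\nabla q_N$.*

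*(c) Suppose $\operatorname{reg}M\le m$. Let $\Gamma$ be the largest submodule of $M$ of finite length, and put $N=M/\Gamma$. Then $\operatorname{reg}N\le m$ and $h_N(m)=q_M(m)$. Moreover $h_M\in V_{n+1,m}$.*

*Proof.* (a) Compute Tor with the Koszul complex.

(b) Reduce a minimal free resolution of $N$ modulo $\ell$, and use the exact sequence $0\to N(-1)\to N\to N/\ell N\to0$.

(c) The Koszul complex identifies $\operatorname{Tor}_{n+1}(M,k)_{j+n+1}$ with the degree $j$ part of the socle of $M$. The top graded piece of $\Gamma$ lies in this socle, so $\Gamma_j=0$ for $j>m$. Now (a) and the exact sequence
$$
\operatorname{Tor}_i(M,k)\to\operatorname{Tor}_i(N,k)\to\operatorname{Tor}_{i-1}(\Gamma,k)
$$
give $\operatorname{reg}N\le m$.

Since $N$ has zero socle, $\operatorname{Tor}_{n+1}(N,k)=0$. So every summand $S(-e)$ in its minimal resolution has $e\le m+n$. The Hilbert function of $S(-e)$ agrees with its Hilbert polynomial for $j\ge e-n$. Hence $h_N(j)=q_N(j)=q_M(j)$ for $j\ge m$. Finally, $h_M(j)=h_N(j)$ for $j>m$. ∎

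For $h\in V_{n+1,m}$ and $0\le i\le n$, put
$$
\sigma_i(h)=\nabla^iq_h(m)\Big/\binom{n-i+m}{m}.
$$
Call $(\rho_0,\dots,\rho_m,\sigma_0,\dots,\sigma_n)$ the *profile* of $h$, or of a module with Hilbert function $h$.

A polynomial is determined by its differences at $m$, so the profile is a linear coordinate system on $V_{n+1,m}$. The subspace $V_{n,m}$ is given by $\sigma_n=0$, and for a module this equation means $\dim M\le n$. The inequalities (1) say exactly that the profile is non-increasing. In the situation of Lemma 5(b), with $\operatorname{reg}N\le m$, we have
$$
\sigma_i(N/\ell N)=\sigma_{i+1}(N)\qquad(0\le i<n).\tag{5}
$$

**Step 1. If $M$ is generated in degree zero and $\operatorname{reg}M\le m$, its profile is non-increasing and non-negative.**

By (3), it suffices to prove $\rho_m\ge\sigma_0\ge\dots\ge\sigma_n\ge0$. We use induction on $n$. Let $N=M/\Gamma$, which has the same $\sigma_i$ as $M$. By Lemma 5(c),
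$$
\rho_m(M)\ge\rho_m(N)=\sigma_0(M)\ge0.
$$
This settles the case $n=0$.

Let $n\ge1$. Since $N$ has zero socle, each of its finitely many associated primes meets $S_1$ in a proper subspace. Choose $n+m$ general linear forms outside these subspaces. By (4), one of them, say $\ell$, satisfies $\rho_m(N)\ge\rho_m(N')$, where $N'=N/\ell N$. The module $N'$ is generated in degree zero, and $\operatorname{reg}N'\le m$ by Lemma 5. By induction,
$$
\sigma_0(M)=\rho_m(N)\ge\rho_m(N')\ge\sigma_0(N')\ge\dots\ge\sigma_{n-1}(N')\ge0.
$$
By (5), this is the required chain.

**Step 2. Every step vector $(1,\dots,1,0,\dots,0)$ is the profile of such a module.**

For $1\le i\le m+1$, the module $S/\mathfrak m^i$ has regularity at most $m$ by Lemma 5(a). Its profile is $i$ ones followed by zeros.

For $0\le d\le n$, put $B_{n,d}=S/(x_0,\dots,x_{n-d})^{m+1}$. We claim that it has regularity at most $m$ and that its profile is $m+1+d$ ones followed by zeros. The case $d=0$ was just treated, so let $d\ge1$. The module agrees with $S$ in degrees up to $m$, so $\rho_0=\dots=\rho_m=1$. The variable $x_n$ is a nonzerodivisor on it, with quotient $B_{n-1,d-1}$. By induction, Lemma 5(b) bounds the regularity, and (5) shows that $(\sigma_1,\dots,\sigma_n)$ is $d-1$ ones followed by zeros. Since $\Gamma=0$, Lemma 5(c) gives $\sigma_0=\rho_m=1$. This proves the claim.

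Finally, $S$ has regularity $0$, and its profile is $(1,\dots,1)$ because $\nabla^i\binom{n+s}{n}=\binom{n-i+s}{n-i}$.

**Conclusion.** The non-increasing non-negative vectors form a closed simplicial cone whose extreme rays are spanned by the nonzero step vectors. By Steps 1 and 2, this is the cone of profiles of modules generated in degree zero with regularity at most $m$. Imposing $\dim M\le n$ gives the facet $\sigma_n=0$, which omits only the ray of $S$. This proves Theorem 3. ∎

The coefficients of $h$ along the extreme rays are the successive drops in its profile. For example, take $n=3$, $m=2$ and $h(j)=3j+1$. The profile is $(1,1,\frac7{10},\frac7{10},\frac12,0,0)$, so
$$
h=\tfrac3{10}\,h_{S/\mathfrak m^2}+\tfrac15\,h_{S/(x_0,x_1,x_2)^3}+\tfrac12\,h_{S/(x_0,x_1)^3}.
$$

## 4. Bounded $a$-invariant: proof of Theorem 2

By (3), $Q_{n,a}$ lies in the closed cone $\{h\in V_{n,a}:Th\ge0\}$. Conversely, let $h$ belong to this cone. We show that $h$ satisfies (1) for all large $m$.

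The first line of (1) holds by hypothesis, and the second is an equality for $m>a$. The third is trivial if $q_h=0$, so suppose that $q_h\neq 0$ has degree $e<n$. The densities $\rho_j(h)$ are non-increasing and tend to $0$. Hence $h\ge0$, and $q_h$ has positive leading coefficient.

For $i>e$, both sides of the third line vanish. For $i\le e$, let $cs^{e-i}$ be the leading term of $\nabla^iq_h$, so that $c>0$. As a polynomial in $m$,
$$
(n-i)\nabla^iq_h(m)-(n+m-i)\nabla^{i+1}q_h(m)
$$
has leading coefficient $c(n-i)-c(e-i)=c(n-e)>0$. It is therefore positive for large $m$.

By Theorem 3, a positive integer multiple of $h$ is the Hilbert function of a direct sum of modules from (2). This multiple lies in $V_{n,a}$, so $h\in Q_{n,a}$. This proves the first assertion.

On generating functions, $T$ acts as $(n+1)-(1-t)\frac d{dt}$. As observed in [BS], it therefore multiplies $(1-t)^i$ by $n+1+i$. The functions $(1-t)^i$ with $-n\le i\le a$ form a basis of $V_{n,a}$, so $T$ is an automorphism of $V_{n,a}$. Consequently
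$$
T[Q_{n,a}]=\{g\in V_{n,a}:g\ge0\}.
$$
This cone is closed. Each of its elements has a positive multiple in $\mathbb N^{\mathbb N}$, obtained by clearing denominators in the polynomial $(1-t)^n\sum_j g(j)t^j$. So it is the closed convex hull of $\mathbb N^{\mathbb N}\cap V_{n,a}$. ∎

**Remark (the extreme rays).** The proof did not need the extreme rays of $Q_{n,a}$, which are treated in [BS, Proposition 3.2 and Corollary 3.8]. They can be recovered as follows.

Put $b=\max(a+1,0)$ and $w(s)=\prod_{r=1}^{-a-1}(s+r)$, where an empty product is $1$. The basis above shows that $g\in V_{n,a}$ has arbitrary values for $j<b$, and equals $w(j)p(j)$ for $j\ge b$, where $p$ is any polynomial of degree less than $n-\deg w$. So $T[Q_{n,a}]$ is the product of the orthant $\mathbb Q_{\ge0}^b$ and the cone $C$ of those $p$ that are non-negative at all integers $j\ge b$.

For $0\ne p\in C$, let $z=\prod(s-r)$, taken over the distinct integer roots $r\ge b$ of $p$. If $\deg z<\deg p$, then $p\pm\varepsilon z\in C$ for small $\varepsilon>0$, so $p$ is not extreme. If $\deg z=\deg p$, then every summand of $p$ in $C$ is divisible by $z$ and has degree at most $\deg z$, so $p$ is extreme. The extreme rays of $C$ are thus spanned by the products $z$ that lie in $C$. By sign changes, these are the products of allowed degree whose roots form consecutive pairs, apart from a possible unpaired root at $b$. Applying $T^{-1}$ to these rays and to those of the orthant gives the extreme rays of $Q_{n,a}$.

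## 5. All modules: proof of Theorem 1

In terms of densities, $K$ is defined by $\rho_0\ge\rho_1\ge\dots\ge0$. Also, $\rho_j(u_i)$ is $1$ for $j<i$ and $0$ otherwise. So $h=\sum c_iu_i$ holds coordinatewise exactly when $\rho_j(h)=\sum_{j<i\le\infty}c_i$ for all $j$. For $h\in K$ this has the unique non-negative solution
$$
c_i=\rho_{i-1}(h)-\rho_i(h)\quad(1\le i<\infty),\qquad c_\infty=\lim_{j\to\infty}\rho_j(h).
$$

By (3), the closed convex set $K\cap E$ contains all the Hilbert functions in question. Conversely, let $h\in K\cap E$. Each truncation of $h$ lies in $K$, and its expansion is a finite rational combination of the $u_i$ with $i<\infty$. So the truncations lie in the convex hull, and $h$ lies in its closure.

Each $u_i\in E$ spans an extreme ray, by uniqueness of the expansion. Conversely, suppose that $h$ spans an extreme ray. If $c_i>0$ for some finite $i$, then $h-c_iu_i\in K\cap E$, so $h$ is a multiple of $u_i$. Otherwise $h=h(0)u_\infty$.

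Finally, suppose that $\rho_j(h)\to0$ for all $h\in E$. Then $u_\infty\notin E$, and $Th\ge0$ implies $h\ge0$. ∎

## 6. Comparison with the printed statements

Our statements differ from those in the arXiv version of [BS] in four places. In each case the literal statement fails.

**The ray of $S$ in Theorem 1.** The printed statement omits the condition $h\ge0$ and the ray $u_\infty$. If $h_S\in E$, both are needed: $T(-h_S)=0$, and $h_S$ is extreme by Section 5. The last sentence of Theorem 1 gives the printed form, in particular for the space $c_0$ of null sequences used in [BS, Corollary 2.3].

**The topology in Theorem 1.** The printed statement makes no assumption on the topology of $E$, but one is needed. Let $E$ be the space normed by $\sup_j2^j|h(j)|$. Every Hilbert function in $E$ is finitely supported, while $(2^{-j})_j\in K\cap E$ has distance at least $1$ from every finitely supported sequence.

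Our assumption holds for the product topology and for $c_0$. It also holds for the norms $\sup_j\lambda^{-j}|h(j)|$ with $\lambda>1$, the other kind of example in [BS], because $0\le h\le h(0)h_S$ for $h\in K$. The proof in [BS] tacitly assumes that the expansions $\sum c_iu_i$ converge in $E$. Under that assumption, Section 5 applies with partial sums in place of truncations.

**Free summands.** Boij and Smith define their cones using modules with "no free summands", which they explain in their §3 as meaning $\dim M<n+1$. We use that meaning. In Theorem 2 both conditions are automatic. In Theorem 3 the dimension condition is the one required: for $n\ge1$, the module $\mathfrak m(1)$ is generated in degree zero, has regularity $0$ and has no free summand, but its Hilbert function is not in $V_{n,m}$.

**An index in Theorem 3.** The last line of (1) is printed with coefficients $n+1-i$ and $n+m+1-i$. Those inequalities follow from (1), but in general they are too weak to define the cone. For $n=2$ and $m=1$, the sequence $(2,4,7,10,\dots)$, with $q_h=3s+1$, satisfies all the printed inequalities. It violates $2q_h(1)\ge3\nabla q_h(1)$, which holds for each of the four modules in (2). Our coefficients agree with the normalized form in [BS, Remark 4.2], and our list of extreme rays is theirs.

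## References

[BS] M. Boij and G. G. Smith, *Cones of Hilbert functions*, Int. Math. Res. Not. (2015); arXiv:1404.7341.

[BSö] M. Boij and J. Söderberg, *Betti numbers of graded modules and the multiplicity conjecture in the non-Cohen–Macaulay case*, Algebra Number Theory 6 (2012).

[Ei] D. Eisenbud, *The Geometry of Syzygies*, Graduate Texts in Mathematics 229, Springer, 2005.

[ES] D. Eisenbud and F.-O. Schreyer, *Betti numbers of graded modules and cohomology of vector bundles*, J. Amer. Math. Soc. 22 (2009).

[GHM] A. V. Geramita, B. Harbourne and J. Migliore, *Star configurations in $\mathbb P^n$*, J. Algebra 376 (2013); arXiv:1203.5685.

[Gr] M. Green, *Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann*, in Algebraic Curves and Projective Geometry, Lecture Notes in Mathematics 1389, Springer, 1989.

[Gre] O. Greco, *Green's hyperplane restriction theorem: an extension to modules*, J. Pure Appl. Algebra 219 (2015); arXiv:1403.4862.

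[Hu] H. Hulett, *A generalization of Macaulay's theorem*, Comm. Algebra 23 (1995).

[Mu] D. Mumford, *Lectures on Curves on an Algebraic Surface*, Princeton University Press, 1966, Lecture 14.

[Sp] E. Sperner, *Ein Satz über Untermengen einer endlichen Menge*, Math. Z. 27 (1928).

[To] Ş. O. Tohăneanu, *On the De Boer–Pellikaan method for computing minimum distance*, J. Symbolic Comput. 45 (2010).
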